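# A resolution of Griggs's nesting conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1975 Griggs conjectured that every rank-unimodal normalized matching poset has a nested chain partition. The conjecture was open even in rank 3. We prove it in rank 3 and disprove it in every rank at least 4. More generally, we determine exactly which relative orderings of unimodal rank numbers guarantee a nested chain partition.

## 1. Introduction

A bipartite graph with nonempty sides $X,Y$ has the *normalized matching* (NM) property if

$$\frac{|\Gamma(S)|}{|Y|}\ge\frac{|S|}{|X|}\qquad\text{for all }S\subseteq X,$$

where $\Gamma(S)$ is the neighbourhood of $S$. Let $P$ be a finite graded poset of rank $n$, with levels $P_0,\dots,P_n$ and rank numbers $r_i=|P_i|$. It is an *NM poset*, or *LYM poset*, if the cover graph between every two consecutive levels is NM. It is *unimodal* if $r_0\le\dots\le r_p\ge\dots\ge r_n$ for some $p$.

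The *rank set* of a chain is the set of indices of the levels it meets. A partition of $P$ into chains is *nested* if the rank sets of its chains are totally ordered by inclusion. We call $P$ nested if it has such a partition.

**Griggs's nesting conjecture** (1975; see [2, 5, 7]). *Every unimodal NM poset is nested.*

### Previous results

Anderson [1] and Griggs [6] proved the conjecture when $r_i=r_{n-i}$ for all $i$. In that case a nested partition is a symmetric chain decomposition. The conjecture is also known in rank 2 and in special cases of higher rank (see [2, 11]).

In rank 3, Hsu, Logan and Shahriari [8] proved it for several families of rank numbers, including all posets of width at most 7. Escamilla, Nicolae, Salerno, Shahriari and Tirrell [5] reached width 11. Chang and Li [2] gave further numerical sufficient conditions.

Karpelevitch [9] recently gave a negative answer to a different question, about prescribing chain sizes in NM posets. His examples are nested.

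### New results

**Theorem 1.**

1. *Every unimodal NM poset of rank at most 3 is nested.*
2. *There is an NM poset with rank numbers $(126,189,196,182,126)$ that is not nested.*

The sequence in part 2 is strictly concave, so the conjecture fails even for log-concave rank numbers.

For a unimodal sequence $(r_0,\dots,r_n)$ with maximum $r_p$, consider the sets of values

$$L=\{r_0,\dots,r_p\},\qquad U=\{r_p,\dots,r_n\}.$$

They do not depend on the choice of $p$. A *crossing* is a pair of consecutive members of the ordered set $L\cup U$, one in $L\setminus U$ and the other in $U\setminus L$. A crossing is *deep* if both members exceed $\max(r_0,r_n)$. Two sequences $r,s$ of the same length have the same *order type* if $r_i\le r_j\iff s_i\le s_j$ for all $i,j$.

**Theorem 2.** *Let $s$ be a unimodal sequence of positive integers. The following are equivalent.*

1. *Every NM poset whose rank numbers have the order type of $s$ is nested.*
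2. *The sequence $s$ has no deep crossing.*

A deep crossing requires at least two levels on each side of a largest level. So Theorem 2 implies Theorem 1(1). It also proves the conjecture, in every rank, whenever $P_1$ or $P_{n-1}$ is a largest level. The Anderson–Griggs theorem is contained in the case $L=U$. On the other hand, sequences with deep crossings exist for all $n\ge4$, so the conjecture fails in all these ranks.

Section 7 shows that unimodality cannot be dropped from Theorem 1(1).

### Method

Our framing of the problem comes from the paper of Chow, Fan, Goemans and Vondrák on wide partitions [3]. They treat a completely saturated cover, in the sense of Greene and Kleitman, as a family of maximum flows that must be chosen one inside another. They work with such families through minimum cuts and switching in an extremal configuration [3, §7]. They also show how individually optimal flows can be incompatible [3, §9].

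Griggs's conjecture has the same form. In an NM poset, the maximum size of a union of $k$ antichains is the sum of the $k$ largest rank numbers [10]. A chain partition is completely saturated when $\sum_C\min(k,|C|)$ equals this sum for every $k$, and this happens exactly when it is nested.

In Section 3 we use switching and uncrossing of minimum cuts to fit one maximum flow inside another. In Section 5 we make three maximum flows incompatible. Apart from elementary matching theory, the proofs use only the following theorem.

**Matroid intersection theorem** (Edmonds [4]). *The maximum size of a common independent set of two matroids $M,N$ on a finite set $X$ is*
$$\min_{Z\subseteq X}\bigl(\operatorname{rk}_M(Z)+\operatorname{rk}_N(X\setminus Z)\bigr).$$

## 2. Preliminaries

We record some standard facts about bipartite graphs with sides $X,Y$.

- The NM property is symmetric in $X$ and $Y$. To see this for $T\subseteq Y$, apply the definition to $X\setminus\Gamma(T)$. In particular, an NM graph has no isolated vertices, and the dual of an NM poset is NM.
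- An NM graph with $|X|\le|Y|$ has a matching covering $X$, by Hall's theorem.
- A disjoint union of NM graphs with the same ratio $|X|/|Y|$ is NM.
- Adding to $X$ new vertices adjacent to all of $Y$ preserves NM.
- Complete bipartite graphs are NM. So is a path with $|Y|=|X|+1$, since $|\Gamma(S)|\ge|S|+1$ for nonempty $S\subseteq X$.
- Suppose the edges have nonnegative weights that sum to $\alpha>0$ at every vertex of $X$ and to $\beta$ at every vertex of $Y$. Then the graph is NM, because $\alpha|S|\le\beta|\Gamma(S)|$ and $\alpha|X|=\beta|Y|$.

Every nested partition has the following property:

$$\text{if } r_i\le r_j,\text{ then every chain meeting }P_i\text{ meets }P_j.\tag{1}$$

Indeed, if some chain met $P_i$ but not $P_j$, then by counting another would meet $P_j$ but not $P_i$.

Finally, the restriction of a nested partition to any set of levels is nested.

## 3. Routing one matroid into another

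**Theorem 3.** *Let $X_0,\dots,X_k$ be the levels of an NM poset, with $|X_0|\le\dots\le|X_k|$. Let $m$ be a nonnegative integer. Let $M$ and $N$ be matroids on $X_0$ and $X_k$ such that*

$$\operatorname{rk}_M(S)\ge\frac{m|S|}{|X_0|}\quad(S\subseteq X_0),\qquad \operatorname{rk}_N(S)\ge\frac{m|S|}{|X_k|}\quad(S\subseteq X_k).$$

*Then there are injections $\mu_\ell:X_{\ell-1}\to X_\ell$ with $x<\mu_\ell(x)$, for $1\le\ell\le k$, and an $m$-element set $I\subseteq X_0$, such that $I$ is independent in $M$ and $\mu_k\circ\dots\circ\mu_1(I)$ is independent in $N$.*

**Proof.** A *routing* $\mu$ is a choice of injections $\mu_\ell$ with $x<\mu_\ell(x)$, regarded as a single map. Routings exist by Hall's theorem. The *path from $x$* is $x,\mu(x),\mu(\mu(x)),\dots$, and its endpoint in $X_k$ is denoted $\tau_\mu(x)$. The map $\tau_\mu$ is injective on each level.

For $Z\subseteq X_k$ put

$$A_\mu(Z)=\{x\in X_0:\tau_\mu(x)\in Z\},\qquad f_\mu(Z)=\operatorname{rk}_M(A_\mu(Z))+\operatorname{rk}_N(X_k\setminus Z).$$

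The first summand is the rank function of the matroid on $X_k$ obtained by transporting $M$ along $\tau_\mu$ and making all other elements loops. Define

$$\nu=\max_\mu\ \min_Z f_\mu(Z).$$

By the matroid intersection theorem, it suffices to prove that $\nu\ge m$.

Call $\mu$ *optimal* if $\min_Z f_\mu(Z)=\nu$. For optimal $\mu$, call $Z$ *tight* if $f_\mu(Z)=\nu$. Since $f_\mu$ is submodular, tight sets are closed under union and intersection. Let $K(\mu)$ be the smallest tight set.

A *hole* of $\mu$ is an element of $X_1\cup\dots\cup X_k$ outside the image of $\mu$. A hole $b$ of an optimal routing is *active* if $\tau_\mu(b)\in K(\mu)$. If $b$ is active and covers $a$, the *move* $(a,b)$ produces the routing $\mu'$ that agrees with $\mu$ except that $\mu'(a)=b$. We call $b$ the *target* of the move.

The move changes the endpoint of the path from $x$ only if that path contains $a$. The new endpoint is then $\tau_\mu(b)\in K(\mu)$. The move is *neutral* if no path from $X_0$ contains $a$. For a neutral move, $f_{\mu'}=f_\mu$.

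**Claim 1.** *If a move takes an optimal routing $\mu$ to $\mu'$, then $\mu'$ is optimal. Moreover, if $Z$ is tight for $\mu$ and $Z'$ is tight for $\mu'$, then $Z\cup Z'$ is tight for $\mu'$.*

This is clear for a neutral move. Otherwise exactly one element $x_0\in X_0$ changes its endpoint, and the new endpoint $z$ lies in $K(\mu)$. By the definition of $K(\mu)$,

$$f_\mu(S)\ge\nu+1\qquad\text{whenever }z\notin S.\tag{2}$$

Let $S\subseteq X_k$. If $z\in S$, then $A_\mu(S)\subseteq A_{\mu'}(S)$, so $f_{\mu'}(S)\ge f_\mu(S)\ge\nu$. If $z\notin S$, then $f_{\mu'}(S)\ge f_\mu(S)-1\ge\nu$ by (2). Thus $\mu'$ is optimal.

For the second assertion, put $D=A_\mu(Z)$ and $D'=A_{\mu'}(Z')\cup\{x_0\}$. Since $z\in K(\mu)\subseteq Z$, we have

$$D\cup D'=A_{\mu'}(Z\cup Z'),\qquad D\cap D'\supseteq A_\mu(Z\cap Z').$$

Let $\varepsilon=0$ if $z\in Z'$, and $\varepsilon=1$ otherwise. Then $\operatorname{rk}_M(D')\le\operatorname{rk}_M(A_{\mu'}(Z'))+\varepsilon$. Submodularity of the two rank functions gives

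$$f_{\mu'}(Z\cup Z')+f_\mu(Z\cap Z')\le f_\mu(Z)+f_{\mu'}(Z')+\varepsilon=2\nu+\varepsilon.$$

By optimality and (2), $f_\mu(Z\cap Z')\ge\nu+\varepsilon$. Hence $f_{\mu'}(Z\cup Z')\le\nu$, which proves Claim 1.

Now consider the finite digraph whose vertices are the optimal routings and whose arcs are the moves. Choose a strongly connected component with no outgoing arc. Take a closed walk

$$\mu=\mu^0,\ \mu^1,\ \dots,\ \mu^h=\mu$$

that traverses every arc of this component, with $h=0$ if it has no arcs. Then every move available at any $\mu^t$ occurs in the walk.

By Claim 1 and induction on $t$, the set $K(\mu^0)\cup\dots\cup K(\mu^t)$ is tight for $\mu^t$. Therefore

$$Z=\bigcup_{t=0}^{h}K(\mu^t)$$

is tight for $\mu$. Put $Z_\ell=\{x\in X_\ell:\tau_\mu(x)\in Z\}$, so that $Z_0=A_\mu(Z)$ and $Z_k=Z$.

**Claim 2.** *For $1\le\ell\le k$ we have $|Z_{\ell-1}|/|X_{\ell-1}|\ge|Z_\ell|/|X_\ell|$.*

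Let $T$ be the set of elements of $X_\ell$ that are targets of moves in the walk, and let $\Gamma(T)$ be its neighbourhood in $X_{\ell-1}$. We verify three facts.

(a) *$T\subseteq Z_\ell$.* When $b$ is a target, its endpoint lies in $Z$. Any later change of its endpoint again gives an element of $Z$. The walk ends at $\mu$, so $\tau_\mu(b)\in Z$.

(b) *$\mu(\Gamma(T))\subseteq T$.* Suppose $b\in T$ covers $a$. The move $(a,b)$ is available at some time, so it occurs in the walk. Therefore $\mu(a)$ is the target of the last move in the walk of the form $(a,b')$, and this target belongs to $T$.

(c) *No element of $Z_\ell\setminus T$ is a hole of $\mu$.* Suppose that $b$ is such a hole. It is never a target, so it remains a hole throughout the walk. We show that it is active at some time.

If the endpoint of $b$ never changes, then this endpoint lies in $Z$, hence in some $K(\mu^t)$. So $b$ is active at $\mu^t$.

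Otherwise some move $(a,b')$, from $\mu^t$ to $\mu^{t+1}$, changes the endpoint of $b$. The path from $b$ then contains $a$. Since $b$ is a hole and routings are injective, no path from $X_0$ contains $a$. The move is therefore neutral, and the new endpoint of $b$ lies in $K(\mu^t)=K(\mu^{t+1})$. So $b$ is active at $\mu^{t+1}$.

As $b$ covers at least one element, a move with target $b$ is available at some time. This gives $b\in T$, a contradiction, and proves (c).

By (a) and (b), the set $Z_{\ell-1}=\mu^{-1}(Z_\ell)$ contains the disjoint sets $\mu^{-1}(Z_\ell\setminus T)$ and $\Gamma(T)$. Put $\theta=|X_{\ell-1}|/|X_\ell|\le1$. By (c) and the NM property,

$$|Z_{\ell-1}|\ge|Z_\ell\setminus T|+\theta|T|\ge\theta|Z_\ell|.$$

This proves Claim 2.

Claim 2 gives $|Z_0|/|X_0|\ge|Z|/|X_k|$. Since $Z$ is tight for $\mu$,

$$\nu=\operatorname{rk}_M(Z_0)+\operatorname{rk}_N(X_k\setminus Z)\ge m\frac{|Z_0|}{|X_0|}+m\Bigl(1-\frac{|Z|}{|X_k|}\Bigr)\ge m.\qquad\blacksquare$$

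## 4. Nesting without deep crossings

**Lemma 4.** *An NM poset of rank $n\ge2$ with $r_0=r_n\le r_1\le\dots\le r_{n-1}$ is nested.*

**Proof.** Put $m=r_0$. Let $M$ be the transversal matroid on $P_1$ whose independent sets are the sets that can be matched into $P_0$. The deficiency form of Hall's theorem, the NM property and $m\le r_1$ give

$$\operatorname{rk}_M(S)=\min_{S'\subseteq S}\bigl(|S\setminus S'|+|\Gamma(S')|\bigr)\ge\frac{m|S|}{r_1},$$

where neighbourhoods are taken in $P_0$. Define $N$ on $P_{n-1}$ in the same way, using $P_n$.

Apply Theorem 3 to $P_1,\dots,P_{n-1}$. The injections partition these levels into chains with rank sets of the form $[j,n-1]$. The $m$ chains starting in $I$ extend disjointly to both $P_0$ and $P_n$, and they then cover these two levels. The resulting partition is nested. $\blacksquare$

**Proof of Theorem 2, (2)⇒(1).** Having a deep crossing depends only on the order type. So let $P$ be a unimodal NM poset whose rank numbers have no deep crossing. Let $w=r_p$ be its largest rank number.

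*Case 1: $r_0=r_n$.* Every crossing would be deep, so there are no crossings. We use induction on $n$. If $r_0=w$, then all levels have the same size, and perfect matchings between consecutive levels give a nested partition.

Otherwise let $v$ be the largest member of $L\cap U$ smaller than $w$. Let $i$ be the last index before $p$ with $r_i=v$, and let $j$ be the first index after $p$ with $r_j=v$.

Each rank number strictly between $v$ and $w$ belongs to exactly one of $L,U$. As there are no crossings, these numbers all belong to the same one. By duality, assume it is $L$. Then

$$r_i=r_j<r_{i+1}\le\dots\le r_{j-1}.$$

Lemma 4 gives a nested partition $\mathcal D$ of $P_i\cup\dots\cup P_j$. By (1), exactly $v$ of its chains have rank set $[i,j]$, and the others avoid $P_i\cup P_j$. These $v$ chains define a bijection $P_i\to P_j$.

Form $P'$ by deleting the levels strictly between $i$ and $j$ and identifying $P_i$ with $P_j$ along this bijection, keeping all other cover graphs. Then $P'$ is a unimodal NM poset of smaller rank, and its two end levels have equal size. Its value sets are $L\cap[1,v]$ and $U\cap[1,v]$, so it has no crossings. By induction it has a nested partition.

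By (1), every chain of this partition meets the identified level. Replace its element on that level by the corresponding chain of $\mathcal D$. The resulting chains of $P$ have nested rank sets, all containing $[i,j]$. Together with the remaining chains of $\mathcal D$, they form a nested partition of $P$.

*Case 2: $r_0\ne r_n$.* By duality, assume $r_0<r_n=m$. If $m=w$, the rank numbers are nondecreasing, and matching each level into the next gives a nested partition.

Otherwise let $i$ be the last index before $p$ with $r_i\le m$. Delete the levels below $P_i$, and add to $P_i$ exactly $m-r_i$ new elements, each below all of $P_{i+1}$. The resulting poset is unimodal and NM, and both its end levels have size $m$. The members of $L$ and $U$ exceeding $m$ are unchanged, so it has no deep crossing.

Case 1 gives a nested partition of this poset. By (1), the chains meeting level $i$ have rank set $[i,n]$. Delete the new elements, which changes some of these rank sets to $[i+1,n]$. Restore the lower levels by matching each into the next. This only creates rank sets $[h,n]$ with $h<i$, so the partition remains nested. $\blacksquare$

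This also proves Theorem 1(1).

## 5. The counterexample

We now prove Theorem 1(2). Let $J=\{1,\dots,7\}\times\{+,-\}$. For $j=(i,\pm)$ write $\bar\jmath=(i,\mp)$, and distinguish the index $o=(1,+)$.

The poset $E$ has the following elements, where $j$ ranges over $J$ and $i$ over $\{1,\dots,7\}$. Capital letters denote pairwise disjoint sets, and small letters denote further single elements.

| Level | Elements | Size |
|---|---|---|
| $E_4$ | sets $V_j$ of size 9 | 126 |
| $E_3$ | sets $Z_j$ of size 12; elements $c_j$ | 182 |
| $E_2$ | sets $Y_j$ of size 13; elements $b_j$ | 196 |
| $E_1$ | sets $X_j$ of size 12; elements $a_j$ and $t_i$ | 189 |
| $E_0$ | sets $W_j$ of size 8; a set $W'$ of size 4; a set $W''$ of size 10 | 126 |

Write $A\prec B$ to mean that every element of $B$ covers every element of $A$. The cover relations are exactly the following.

- **Levels 0 and 1:** $W_j\prec X_j$ for all $j$; $\ W'\prec\{t_2,\dots,t_7\}$; $\ W''\prec\{t_1\}\cup\{a_j:j\in J\}$.
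- **Levels 1 and 2:** $X_j\cup\{a_j\}\prec Y_j$ and $a_j\prec b_{\bar\jmath}$ for all $j$; $\ t_i\prec\{b_{(i,+)},b_{(i,-)}\}$ for all $i$.
- **Levels 2 and 3:** $Y_j\prec Z_j\cup\{c_o\}$ for all $j$; $\ \{b_j,b_o\}\prec c_j$ for all $j\ne o$.
- **Levels 3 and 4:** $Z_j\cup\{c_j\}\prec V_j$ for all $j$.

### The poset $E$ is NM

The first cover graph is a disjoint union of complete bipartite graphs whose sides have ratio $2:3$. The last consists of 14 copies of $K_{13,9}$. Both are NM.

The second cover graph has seven components, each with 27 lower and 28 upper vertices. Each component has a spanning path. With $j=(i,+)$, the path first alternates through $Y_j$ and $X_j$, beginning and ending in $Y_j$. It continues through

$$a_j,\ b_{\bar\jmath},\ t_i,\ b_j,\ a_{\bar\jmath},$$

and finally alternates through $Y_{\bar\jmath}$ and $X_{\bar\jmath}$. Hence this graph is NM.

In the third cover graph, assign the following weights.

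| Edges | Weight of each edge |
|---|---|
| between $Y_j$ and $Z_j$ | $14/13$ |
| between $Y_j$ and $c_o$ | $1/13$ |
| $b_jc_j$, for $j\ne o$ | $13$ |
| $b_oc_j$, for $j\ne o$ | $1$ |

An element of $Y_j$ has total weight $(12\cdot14+1)/13=13$. Each $b_j$, including $b_o$, also has total weight 13. An element of $Z_j$ has total weight 14. So does each $c_j$ with $j\ne o$, and so does $c_o$, which has $14\cdot13$ incident edges. Hence this graph is NM too.

### The poset $E$ is not nested

Suppose that $E$ has a nested partition. Call a chain of the partition *full* if it meets all five levels. By (1):

- every chain meeting $E_4$ is full;
- every chain meeting $E_3$ meets $E_1$ and $E_2$;
- every chain meeting $E_1$ meets $E_2$.

The six elements $t_2,\dots,t_7$ have only four elements of $E_0$ below them. So at least two of them lie on chains that are not full. The chain containing $b_o$ has at most one element of $E_3$. We can therefore choose $i\in\{2,\dots,7\}$ such that the chain of $t_i$ is not full, and the chain of $b_o$ contains neither $c_{(i,+)}$ nor $c_{(i,-)}$.

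The chain of $t_i$ meets $E_2$, so it contains $b_j$ for one index $j\in\{(i,+),(i,-)\}$. Fix this $j$.

The element $c_j$ covers only $b_j$ and $b_o$. By the choice of $i$, it lies on the chain of $b_j$, which is the chain of $t_i$. Thus

$$\text{the chain of }c_j\text{ is not full.}\tag{3}$$

In the same way, $c_{\bar\jmath}$ lies on the chain of $b_{\bar\jmath}$. That chain meets $E_3$, so it meets $E_1$. The element $b_{\bar\jmath}$ covers only $a_j$ and $t_i$, and $t_i$ lies on the chain of $b_j$. Thus

$$a_j\text{ lies on the chain of }b_{\bar\jmath}.\tag{4}$$

Now follow the nine chains meeting $V_j$ downwards. They are full, so by (3) they meet $E_3$ in $Z_j$. They must then meet $E_2$ in $Y_j$. By (4) they avoid $a_j$, so they meet $E_1$ in $X_j$. Hence all nine meet $W_j$, which has only eight elements. This contradiction proves Theorem 1(2). $\blacksquare$

## 6. Every deep crossing gives a counterexample

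**Proof of Theorem 2, (1)⇒(2).** Let $s=(s_0,\dots,s_n)$ be unimodal, with maximum $s_p$ and a deep crossing $a>b$. We construct an NM poset of this order type that is not nested. By duality, assume $a\in L\setminus U$ and $b\in U\setminus L$.

Let $v$ be the smallest member of $L\cup U$ greater than $a$. Let $i$ be the last index before $p$ with $s_i<b$, and let $l$ be the first index after $p$ with $s_l<b$. These indices exist because the crossing is deep. The sequence $s_i,\dots,s_l$ consists of five nonempty blocks:

$$s_i\ \big|\ a,\dots,a\ \big|\ \text{terms}\ge v\ \big|\ b,\dots,b\ \big|\ s_l.$$

At least one term of the middle block equals $v$. Number the blocks $0,\dots,4$, and let $g(h)$ be the number of the block containing position $h$.

*Adjusting the end levels.* Take two disjoint copies of $E$. If $s_i>s_l$, add one element to level 0, below all of level 1. If $s_i<s_l$, add one element to level 4, above all of level 3. The resulting poset is NM.

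It is not nested. In any chain partition, each chain meets at most one copy of $E$. So one of the copies avoids the chain of the added element, if there is one, and is a union of chains of the partition. These chains cannot be nested, by Section 5.

Let $Q$ be the disjoint union of $n+1$ copies of this poset. It is NM and not nested. Its rank numbers are multiples of $n+1$ and satisfy

$$q_2>q_1>q_3>\max(q_0,q_4),\qquad \operatorname{sign}(q_0-q_4)=\operatorname{sign}(s_i-s_l).$$

Since $|L\cup U|\le n+1$, there is a strictly increasing map $\phi$ from $L\cup U$ to the positive integers such that

$$\phi(s_i)=q_0,\quad\phi(a)=q_1,\quad\phi(v)=q_2,\quad\phi(b)=q_3,\quad\phi(s_l)=q_4,$$

and every value greater than $v$ is sent to a multiple of $q_2$.

*Inserting the other levels.* For $i\le h\le l$ put

$$P_h=Q_{g(h)}\times\{1,\dots,\phi(s_h)/q_{g(h)}\}.$$

Between consecutive levels in this range, let $(y,\beta)$ cover $(x,\alpha)$ exactly when $x\le y$ in $Q$.

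Within a block, the cover graph is a disjoint union of identical complete bipartite graphs, so it is NM. Between blocks, it arises from a cover graph of $Q$ by replicating the vertices of each side equally often. This preserves NM: the density of a set is at most that of its projection to $Q$, while its neighbourhood has the same density as the neighbourhood of that projection.

For $h<i$ and $h>l$, take a level $P_h$ of size $\phi(s_h)$, joined completely to the adjacent levels. We obtain an NM poset $P$ with rank numbers $\phi(s_0),\dots,\phi(s_n)$. These have the order type of $s$.

For each $d\in\{0,\dots,4\}$, choose a level of size $q_d$ in block $d$. These five levels induce a copy of $Q$. A nested partition of $P$ would restrict to one of $Q$, so $P$ is not nested. $\blacksquare$

## 7. Unimodality is necessary in rank 3

**Proposition 5.** *There is an NM poset with rank numbers $(9,6,9,6)$ that is not nested.*

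**Proof.** Put

$$P_0=\{x_0,\dots,x_5,x_{01},x_{23},x_{45}\},\qquad P_1=\{y_0,\dots,y_5\},$$
$$P_2=\{z_0,\dots,z_5,z_{12},z_{34},z_{50}\}.$$

An element of $P_0\cup P_2$ is comparable with $y_h$ exactly when $h$ occurs in its subscript. Let $P_3$ consist of three pairs, placed completely above the respective triples

$$\{z_0,z_2,z_4\},\qquad\{z_1,z_3,z_5\},\qquad\{z_{12},z_{34},z_{50}\}.$$

Each of the first two cover graphs consists of three five-vertex paths, and the third consists of three copies of $K_{3,2}$. So the poset is NM.

By (1), a nested partition would consist of six full chains and three short chains with rank set $\{0,2\}$. In each component of each cover graph, the full chains use two of the three elements on the larger side. The third lies on a short chain.

For each short chain $x<z$, choose an index $h$ with $x<y_h<z$. The first cover graph shows that exactly one chosen index lies in each of $\{0,1\},\{2,3\},\{4,5\}$. The second shows the same for $\{1,2\},\{3,4\},\{5,0\}$. Hence the three chosen indices have the same parity.

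However, the third cover graph shows that one short chain meets $\{z_0,z_2,z_4\}$ and another meets $\{z_1,z_3,z_5\}$. Their chosen indices have opposite parity, a contradiction. $\blacksquare$
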